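# Fitted sequences, separable slices and locally uniformly rotund norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a pointwise compact set of real functions on a separable topological space, each discontinuous at only countably many points. We show that $\mathcal C(K)$ has an equivalent locally uniformly rotund norm which is pointwise lower semicontinuous. No separability of $K$ is required. The conclusion holds for every compact space whose diagonal satisfies the $G_\delta$ version of Gruenhage's $W$-set condition. We also disprove the "separable slices" criterion, through which this problem has been approached and which has been announced as a theorem. It fails even for $\mathcal C(K)$ spaces, where it does not imply the existence of a Kadec norm.

## 1. Introduction

The space $\mathcal C(K)$ is known to have an equivalent locally uniformly rotund (LUR) norm when $K$ is a continuous image of a Valdivia compact [2], and when $K$ is a Namioka–Phelps compact [8]. Haydon, Moltó and Orihuela [9] added the *separable* pointwise compact sets of functions with countably many discontinuities on a Polish space; see also [11]. Separability enters their proof through the Rank Theorem, which bounds the Cantor–Bendixson indices of the sets of discontinuities. For general Rosenthal compacta it cannot be dispensed with, by an example of Todorčević [19].

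For non-separable sets of functions with countably many discontinuities, [9] gives a new proof of Kortezov's theorem [10] that $\mathcal C(K)$ is $\sigma$-fragmentable. It also proposes the method as a way towards a LUR norm. We shall prove that the norm exists, and that the covering property supplied by that method is not sufficient to produce it.

**Theorem 1.** *Let $\Gamma$ be a separable topological space and let $K\subset\mathbb R^\Gamma$ be pointwise compact. If the set of discontinuities of every member of $K$ is countable, then $\mathcal C(K)$ has an equivalent $\mathfrak T_p$-lower semicontinuous LUR norm.*

This is a special case of Theorem 3, whose hypothesis concerns only the topology of $K$ and covers the Corson compacta as well.

The covering property in question is the following. Let $E$ be a normed space and $F\subset E^*$ a norming subspace. An $F$-*half-space* is a set $\{y: f(y)>a\}$ with $f\in F$. We say that $E$ has **almost separable $F$-slices** if, for every $\varepsilon>0$, there are sets $A_n$ $(n\in\mathbb N)$ covering $E$ such that

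> each $x\in A_n$ lies in an $F$-half-space $H$ for which $H\cap A_n$ can be covered by countably many sets of diameter at most $\varepsilon$.

For $E=\mathcal C(K)$ and $F$ the span of the point evaluations we speak of *pointwise slices*. The last section of [9] obtains a property of this kind with pointwise open sets in place of half-spaces.

If one asks for a single set of small diameter, the condition characterizes the existence of an equivalent $\sigma(E,F)$-lower semicontinuous LUR norm [13, 17]. Finite covers by small sets also lead to a LUR norm [5]. Whether countable covers suffice is asked in [14, Question 6.33].

Montesinos and Orihuela have announced a positive answer for arbitrary $F$ [15, 16], with spaces $\mathcal C(K)$ over Rosenthal compacta among the applications. Theorem 1 for Polish $\Gamma$ is the application that [9] had in view, and we claim no priority for its statement. However, the criterion as stated in [16] is false. (We have not seen the text of [15].) For weak* slices there is a short counterexample, given at the start of Section 4. Our second theorem deals with the much less obvious cases of weak and pointwise slices.

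**Theorem 2.** *There is a compact space $K$ such that $\mathcal C(K)$ has almost separable pointwise slices, while some norm-closed subset of $\mathcal C(K)$ is not a Borel set for the weak topology. In particular $\mathcal C(K)$ has no equivalent Kadec norm, and no equivalent LUR norm.*

Pointwise half-spaces are weak half-spaces, so the criterion also fails for $F=E^*$. A proof of Theorem 1 therefore cannot rest on it. Both theorems are proved in ZFC.

Several ideas are borrowed. Fitted sequences come from [9], and the game behind them is a variant of Gruenhage's [6]; games on the diagonal were applied to the Namioka property by Bouziad [1]. Lemma 1 is a form of the gluing method of Troyanski and Zizler, see [3, Chapter VII]. The new step in Theorem 1 is Lemma 2, which replaces both the Rank Theorem and projectional resolutions. In Theorem 2, the use of category descends from Haydon's Baire trees [7], and the coding in the definition of a fan is in the spirit of Maurey and Rosenthal [12].

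## 2. Preliminaries

We write $\omega=\{0,1,2,\dots\}$ and $\mathbb N=\omega\setminus\{0\}$. Compact spaces are Hausdorff, and $\mathfrak T_p$ is the pointwise topology of $\mathcal C(K)$. For $x\in\mathcal C(K)$, a pair $p=(s,t)\in K\times K$ and a set $N\subset\mathcal C(K)$, put
$$x[p]=x(s)-x(t),\qquad E(N)=\{p\in K\times K: z[p]=0\text{ for all }z\in N\}.$$

Given $x$, a bounded sequence $(x_n)$ and a seminorm $\nu$, let
$$\Lambda_n(\nu)=\tfrac12\nu(x)^2+\tfrac12\nu(x_n)^2-\nu\big(\tfrac12(x+x_n)\big)^2\ \ge\ \tfrac14\big(\nu(x)-\nu(x_n)\big)^2 .$$
As in [9], the **LUR hypothesis** holds for $\nu$, $x$ and $(x_n)$ if $\Lambda_n(\nu)\to0$. It implies $\nu(x_n)\to\nu(x)$. A norm is LUR if the LUR hypothesis forces $x_n\to x$ in norm.

A norm is Kadec if the weak and norm topologies agree on its unit sphere. Every LUR norm is Kadec. By a theorem of Edgar [4], in a Banach space with an equivalent Kadec norm the weak and norm topologies have the same Borel sets.

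Call a seminorm on $\mathcal C(K)$ **admissible** if it is $\mathfrak T_p$-lower semicontinuous and dominated by $\|\cdot\|_\infty$. Given countably many admissible seminorms $\nu_j$, choose $c_j>0$ with $\sum c_j=1$. We call $(\sum c_j\nu_j^2)^{1/2}$ a **combination** of the $\nu_j$. It is admissible, and the LUR hypothesis for it implies the LUR hypothesis for each $\nu_j$.

We need the following case of Deville's Lemma [3, p. 279].

**Deville's Lemma.** *Let $(\varphi_i)_{i\in I}$ and $(\psi_i)_{i\in I}$ be admissible seminorms, and define an admissible seminorm $\theta$ by*
$$\theta^2=\sum_{m=1}^\infty2^{-m}\sup_{i\in I}\tfrac12\big(\varphi_i^2+m^{-1}\psi_i^2\big).$$
*If the LUR hypothesis holds for $\theta$, $x$ and $(x_n)$, there are $i_n\in I$ with $\varphi_{i_n}(x)\to\sup_i\varphi_i(x)$ and $\Lambda_n(\psi_{i_n})\to0$.*

**Lemma 1.** *Let $(q_i)_{i\in I}$ and $(\psi_i)_{i\in I}$ be admissible seminorms, with $(q_i(x))_{i\in I}\in c_0(I)$ for every $x$. There is an admissible seminorm $\psi$ such that, whenever the LUR hypothesis holds for $\psi$, $x$ and $(x_n)$, it holds for every $\psi_i$ with $q_i(x)>0$.*

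*Proof.* For each positive integer $m\le\#I$, apply Deville's Lemma to the seminorms
$$\varphi_J^2=\frac1m\sum_{i\in J}q_i^2,\qquad \psi_J^2=\frac1m\sum_{i\in J}\psi_i^2\qquad(J\subset I,\ \#J=m).$$
This gives $\theta_m$. Let $\psi$ be a combination of the $\theta_m$.

Suppose that $c=q_{i_0}(x)>0$. Put $J_0=\{i:q_i(x)\ge c\}$ and $m=\#J_0$. There is $d\in[0,c)$ such that $q_i(x)\le d$ outside $J_0$. Every other $m$-element set $J$ then satisfies
$$\varphi_J(x)^2\le\varphi_{J_0}(x)^2-(c^2-d^2)/m .$$
The indices provided by Deville's Lemma for $\theta_m$ are therefore eventually equal to $J_0$. So the LUR hypothesis holds for $\psi_{J_0}$, and hence for $\psi_{i_0}$. ∎

## 3. Construction of the norm

A **strategy** on a compact space $K$ assigns a countable set $N(\pi)\subset\mathcal C(K)$ to each finite sequence $\pi$ in $K\times K$, including the empty one. A sequence of pairs $(p_k)$ is **fitted** to the strategy if
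$$p_k\in E\big(N(p_1,\dots,p_{k-1})\big)\quad\text{for every }k .$$
The strategy is **winning** if $x[p_k]\to0$ for every infinite fitted sequence and every $x\in\mathcal C(K)$.

In other words, one player names $G_\delta$ sets containing the diagonal, the other picks a point from each, and the first player wins if these points approach the diagonal. If only open sets may be named, a winning strategy exists exactly for the Corson compacta [6].

**Theorem 3.** *If the compact space $K$ has a winning strategy, then $\mathcal C(K)$ has an equivalent $\mathfrak T_p$-lower semicontinuous LUR norm.*

Fix a winning strategy $N$. The main lemma says that a seminorm can detect pairs at which $x[\,\cdot\,]$ is nearly maximal, within any prescribed set of pairs.

**Lemma 2.** *Let $F$ be a non-empty subset of $K\times K$. One can assign to each $x\in\mathcal C(K)$ a set $A_F(x)\subset F$ so that the following hold.*

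(a) $\sup\{x[p]:p\in A_F(x)\}=\sup\{x[p]:p\in F\}$.

(b) *For every family $(\psi_p)_{p\in F}$ of admissible seminorms there is an admissible seminorm $\psi$ such that, whenever the LUR hypothesis holds for $\psi$, $x$ and $(x_n)$, it holds for each $\psi_p$ with $p\in A_F(x)$.*

*Proof.* We use induction on the cardinality $\kappa$ of $F$. If $F$ is countable, take $A_F(x)=F$ and let $\psi$ be a combination of the $\psi_p$. Now let $\kappa$ be uncountable, and write $F=\{a_\alpha:\alpha<\kappa\}$.

For $D\subset\mathcal C(K)$, call a subset of $F$ *$D$-dense* if it is dense in $F$ for the topology generated by the functions $(s,t)\mapsto z(s)$ and $(s,t)\mapsto z(t)$, $z\in D$. There is always a $D$-dense set of cardinality at most $\max(\#D,\aleph_0)$. If $F'$ is $D$-dense and $(s,t)\in F$, compactness gives a pair $(s',t')$ in the closure of $F'$ in $K\times K$ such that $(s,s')$ and $(t,t')$ belong to $E(D)$.

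We construct increasing families $F_\alpha\subset F$ and $D_\alpha\subset\mathcal C(K)$, and sets $Y_\alpha\subset K\times K$, for $\alpha<\kappa$. All three have cardinality at most $\max(\#\alpha,\aleph_0)$, and they satisfy these conditions.

1. $F_\alpha$ is $D_\alpha$-dense and $a_\alpha\in F_{\alpha+1}$. At limit ordinals, $F_\alpha$ and $D_\alpha$ are the unions of their predecessors.
2. $Y_\alpha\subset E(D_\alpha)$. For each $(s,t)\in F_{\alpha+1}$ there is $(s',t')\in\overline{F_\alpha}$ with $(s,s'),(t,t')\in Y_\alpha$.
3. $N(\pi)\subset D_\alpha$ for every finite sequence $\pi$ in $\bigcup_{\beta<\alpha}Y_\beta$.

Start with $D_0=N(\emptyset)$ and a countable $D_0$-dense set $F_0$. Conditions 1 and 3 pass to unions at limit stages.

Given $F_\alpha$ and $D_\alpha$, fix for each $(s,t)\in F$ a pair $(s',t')\in\overline{F_\alpha}$ as above, with $D=D_\alpha$. For $G\subset F$, let $Y(G)$ consist of the pairs $(s,s')$ and $(t,t')$ arising from $(s,t)\in G$. Put $G^0=F_\alpha\cup\{a_\alpha\}$. Given $G^j$, let $D^j$ be the union of $D_\alpha$ and all the sets $N(\pi)$ with $\pi$ a finite sequence in $Y(G^j)\cup\bigcup_{\beta<\alpha}Y_\beta$. Then enlarge $G^j$ to a $D^j$-dense set $G^{j+1}$ within the cardinality bound. The sets
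$$F_{\alpha+1}=\bigcup_jG^j,\qquad D_{\alpha+1}=\bigcup_jD^j,\qquad Y_\alpha=Y(F_{\alpha+1})$$
have the required properties.

Define admissible seminorms by
$$q_\alpha(x)=\tfrac12\sup\{|x[p]|:p\in Y_\alpha\}.$$
If $\alpha_1<\alpha_2<\cdots$ and $p_k\in Y_{\alpha_k}$, then $(p_k)$ is fitted, by 2 and 3. Since the strategy is winning, it follows that $(q_\alpha(x))_{\alpha<\kappa}\in c_0(\kappa)$ for every $x$. Moreover, by 2 and the continuity of $x$,
$$q_\alpha(x)=0\quad\Longrightarrow\quad\sup_{p\in F_{\alpha+1}}x[p]=\sup_{p\in F_\alpha}x[p].\tag{1}$$

The inductive hypothesis applies to each $F_{\alpha+1}$. Set
$$A_F(x)=F_0\cup\bigcup\{A_{F_{\alpha+1}}(x):q_\alpha(x)>0\}.$$
By induction on $\alpha$, the supremum of $x[\,\cdot\,]$ over $F_\alpha$ is at most its supremum over $A_F(x)$. Indeed, at a successor $\alpha+1$ we use (1) if $q_\alpha(x)=0$, and property (a) of $F_{\alpha+1}$ otherwise. This proves (a).

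Given $(\psi_p)_{p\in F}$, let $\psi^\alpha$ be the seminorm supplied by (b) for $F_{\alpha+1}$. Apply Lemma 1 to the families $(q_\alpha)$ and $(\psi^\alpha)$. A combination of the resulting seminorm and the $\psi_p$ with $p\in F_0$ satisfies (b). ∎

It will matter that $A_F(x)$ does not depend on the family $(\psi_p)$. The next lemma is essentially the final estimate in the construction of [9].

**Lemma 3.** *For each countable $D\subset\mathcal C(K)$ there is an admissible seminorm $\mu_D$ with the following property. If $\varepsilon>0$, if $|x[p]|\le\varepsilon$ on $E(D)$, and if the LUR hypothesis holds for $\mu_D$, $x$ and $(x_n)$, then $\limsup_n\|x_n-x\|_\infty\le4\varepsilon$.*

*Proof.* Enumerate $D\cup\{0\}$ as $z_1,z_2,\dots$, allowing repetitions, and put
$$E_m=\{p:|z_i[p]|\le1/m\text{ for }i\le m\},\qquad o_m(y)=\tfrac12\sup_{p\in E_m}|y[p]| .$$
Choose a finite set $T_m\subset K$ such that each $s\in K$ has some $t\in T_m$ with $(s,t)\in E_m$. Let $\mu_D$ be a combination of the $o_m$ and the seminorms $y\mapsto|y(t)|$, $t\in\bigcup_mT_m$.

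The compact sets $E_m$ decrease to $E(D)$, so $o_m(x)<\varepsilon$ for some $m$. The LUR hypothesis gives $o_m(x_n)\to o_m(x)$. It also gives $x_n(t)\to x(t)$ for $t\in T_m$, because $\Lambda_n$ of the corresponding seminorm equals $\frac14(x_n(t)-x(t))^2$. The result follows from
$$\|x_n-x\|_\infty\le2o_m(x_n)+2o_m(x)+\max_{t\in T_m}|x_n(t)-x(t)|.\qquad∎$$

*Proof of Theorem 3.* For each finite sequence of pairs $\pi$, put $F_\pi=E(N(\pi))$. We define admissible seminorms $\nu_{\pi,d}$ by recursion on $d\in\omega$, for all $\pi$ simultaneously. Let $\nu_{\pi,0}=\mu_{N(\pi)}$. Let $\nu_{\pi,d+1}$ be the seminorm given by Lemma 2(b) for the set $F_\pi$ and the family $(\nu_{\pi^\frown p,\,d})_{p\in F_\pi}$. The formula
$$\|x\|^2=\|x\|_\infty^2+\sum_{d=0}^\infty2^{-d-1}\nu_{\emptyset,d}(x)^2$$
defines an equivalent $\mathfrak T_p$-lower semicontinuous norm.

Assume the LUR hypothesis for this norm, $x$ and $(x_n)$, and let $\varepsilon>0$. We build a fitted sequence, starting from the empty one. Suppose that we have reached $\pi$, and that $|x[p]|>\varepsilon$ for some $p\in F_\pi$. The set $F_\pi$ is symmetric, so Lemma 2(a) gives $p\in A_{F_\pi}(x)$ with $x[p]>\varepsilon$. Append this pair to $\pi$.

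As the strategy is winning, the process stops at some $\pi=(p_1,\dots,p_d)$, and then $|x[p]|\le\varepsilon$ on $F_\pi$. The LUR hypothesis holds for $\nu_{\emptyset,d}$. By Lemma 2(b) it holds in turn for
$$\nu_{(p_1),d-1},\quad\nu_{(p_1,p_2),d-2},\quad\dots,\quad\nu_{\pi,0}=\mu_{N(\pi)} .$$
Lemma 3 yields $\limsup\|x_n-x\|_\infty\le4\varepsilon$. Since $\varepsilon$ was arbitrary, the norm is LUR. ∎

**Corollary 4.** *Let $\Gamma$ be a set, $Q\subset\Gamma$ a countable subset, and $K\subset\mathbb R^\Gamma$ compact. Suppose that any two members of $K$ which agree on $Q$ differ at only countably many points. Then $\mathcal C(K)$ has an equivalent $\mathfrak T_p$-lower semicontinuous LUR norm.*

*Proof.* Let $N(\pi)$ consist of the evaluations at the points of $Q$, and at the points of $\{\gamma:s(\gamma)\ne t(\gamma)\}$ for each term $(s,t)$ of $\pi$ with $s|_Q=t|_Q$. In a fitted sequence, each $\gamma\in\Gamma$ distinguishes the two members of at most one pair. Every cluster point of the sequence therefore lies on the diagonal, and the strategy is winning. ∎

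The case $Q=\emptyset$ is the known result for Corson compacta. To obtain Theorem 1, take $Q$ dense in $\Gamma$: two functions which agree on $Q$ also agree wherever both are continuous.

## 4. A space with almost separable slices

We first give the short example promised in the introduction. Let $F=\mathcal C[0,\omega_1]$ and $E=F^*$. For rational $r>0$ put
$$A_r=\{\mu\in E:r-\varepsilon<|\mu|([0,\omega_1))\le r\}.$$
These sets cover $E$. Given $\mu\in A_r$, choose $\alpha<\omega_1$ and $f\in F$, with $\|f\|_\infty\le1$ and $f=0$ on $(\alpha,\omega_1]$, such that $\mu(f)>r-\varepsilon$. Any $\nu\in A_r$ with $\nu(f)>r-\varepsilon$ is within $\varepsilon$ of the separable space $\ell^1([0,\alpha]\cup\{\omega_1\})$. So $E$ has almost separable $F$-slices. Yet, by a theorem of Talagrand [18], $E$ has no equivalent strictly convex dual norm.

This space does have a LUR norm which is not a dual norm, so Theorem 2 needs a different construction.

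Let $HC$ be the set of hereditarily countable sets. Write $a\prec b$ when $a$ belongs to the transitive closure of $b$. We use only the following facts.

- The relation $\prec$ is a well-founded strict partial order, and each element has countably many predecessors.
- Countable sets, ordered pairs and $\omega$-sequences of elements of $HC$ belong to $HC$, and lie above their members or entries. In particular, every countable subset of $HC$ has a strict upper bound.

An **initial set** is a countable, downward closed subset of $HC$. Every countable subset of $HC$ is contained in one. Put $\mathcal O=HC^\omega$, the set of sequences $\gamma=(\gamma(0),\gamma(1),\dots)$.

For an initial set $M$, define $h_M:\mathcal O\to\{0,1\}$ by recursion on $\prec$ as follows.

- If $\gamma\in M$, then $h_M(\gamma)=1$.
- Suppose that $\gamma$ has an entry outside $M$, and that the first such entry is $\gamma(m)$. If $m\ge1$ and $\gamma(m)$ is an ordered pair $(\beta,c)$ with $\beta\in\mathcal O$, then $h_M(\gamma)=h_M(\beta)$.
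- In all other cases $h_M(\gamma)=0$.

Notice that $h_M(\gamma)=0$ whenever $\gamma(0)\notin M$.

A **fan** is a system $(\gamma;\delta_1,\delta_2,\dots)$ of elements of $\mathcal O$ for which there are integers $m_j\ge1$ such that, for every $j$:

(F1) each of $\delta_j(0),\dots,\delta_j(m_j-1)$ precedes $\gamma(0)$, and precedes $\delta_l(0)$ for all $l>j$;

(F2) $\delta_j(m_j)=(\gamma,\{\delta_1,\dots,\delta_{j-1}\})$.

The first $m_j$ entries of $\delta_j$ form its **stem**.

**Lemma 4.** (a) *For every fan and every initial set $M$, we have $h_M(\delta_j)=h_M(\gamma)$ for all $j$ with at most one exception.*

(b) *The functions $h_M$ separate the points of $\mathcal O$.*

*Proof.* (a) Suppose first that some stem has an entry outside $M$, and let $i$ be the least index of such a stem. By (F1), $\gamma(0)\notin M$, and $\delta_j(0)\notin M$ for $j>i$. So $h_M(\delta_j)=0=h_M(\gamma)$ for $j>i$. For $j<i$ the stem of $\delta_j$ lies in $M$, while $\delta_j(m_j)\notin M$ because $\gamma\notin M$. The recursion then gives $h_M(\delta_j)=h_M(\gamma)$.

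Now suppose that all stems lie in $M$. If $\delta_j\in M$ then $\gamma\in M$, and both values are $1$. If $i$ is the least index with $\delta_i\notin M$, then $\delta_j(m_j)\notin M$ for every $j>i$, by (F2). Again the recursion gives $h_M(\delta_j)=h_M(\gamma)$.

(b) Let $\gamma\ne\delta$. We may assume that $\delta\not\prec\gamma$. Let $M$ be the smallest initial set containing $\gamma$ and all the entries of $\delta$. Then $\delta\notin M$, so $h_M(\delta)=0$, while $h_M(\gamma)=1$. ∎

A **chain** is a finite or infinite sequence $(\gamma_1,\gamma_2,\dots)$ in $\mathcal O$ with $\gamma_l\prec\gamma_{l+1}(0)$ for all relevant $l$. Let $W_k$ be the set of chains of length $k$, and $\Xi$ the set of infinite chains. Every finite chain extends to an infinite one. We may therefore identify a function on $W_k$ with a function on $\Xi$ that depends only on the first $k$ terms. For a chain and an initial set $M$,
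$$\gamma_{k+1}(0)\in M\quad\Longrightarrow\quad\gamma_1,\dots,\gamma_k\in M.\tag{2}$$

A **$k$-fan** is a system $(w;w^1,w^2,\dots)$ in $W_k$ whose $l$-th terms form a fan for each $l\le k$. Put
$$B_k=\Big\{g:W_k\to[-1,1]\ :\ \sum_j|g(w^j)-g(w)|\le k\text{ for every $k$-fan}\Big\}.$$
These sets are pointwise compact, convex and symmetric, and $B_k\subset B_{k+1}$. Lemma 4(a) shows that $h_M\in B_1$, and also that
$$g\in B_k\quad\Longrightarrow\quad\big[(\gamma_1,\dots,\gamma_{k+1})\mapsto g(\gamma_1,\dots,\gamma_k)\,h_M(\gamma_{k+1})\big]\in B_{k+1}.\tag{3}$$

The compact space of Theorem 2 is
$$K=\Big\{\sum_{l=1}^\infty2^{-l}g_l:\ g_l\in B_l\Big\}\subset[-1,1]^\Xi .$$
It is a continuous image of $\prod_lB_l$. Let $K_k$ be the set of sums in which $g_l=0$ for $l>k$. Then $K_k$ is a compact convex subset of $K\cap B_k$, and every member of $K$ is within uniform distance $2^{-k}$ of a member of $K_k$.

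**Proposition 5.** *The space $\mathcal C(K)$ has almost separable pointwise slices.*

*Proof.* Fix $\varepsilon>0$ and put $\eta_k=2^{-k-3}\varepsilon$. Say that a pair $(u,v)\in K\times K$ is *$k$-supported* by $S\subset HC$ if $u(\xi)=v(\xi)$ for every $\xi=(\gamma_l)\in\Xi$ with $\gamma_{k+1}(0)\notin S$. A *$k$-packing* is a finite, possibly empty, family of pairs $p_1,\dots,p_n$ which are $k$-supported by pairwise disjoint countable sets. Define
$$\Phi_k(y)=\sup\Big\{\sum_{i=1}^n\big(y[p_i]-\eta_k\big):\ (p_i)\text{ is a $k$-packing}\Big\}.$$

This supremum is finite. By uniform continuity, there is a finite set $R\subset\Xi$ such that $|y[p]|\le\eta_k$ whenever the members of $p$ agree on $R$. At most $\#R$ pairs in a packing fail to agree on $R$, so $\Phi_k(y)\le2\,\#R\,\|y\|_\infty$.

For $k\in\mathbb N$ and rational $r$, let $A_{k,r}$ consist of those $y\in\mathcal C(K)$ for which $r-\eta_k<\Phi_k(y)\le r$ and
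$$|y(s)-y(t)|\le\varepsilon\quad\text{whenever }s,t\in K\text{ and }\sup_\Xi|s-t|\le2^{-k}.\tag{4}$$
These countably many sets cover $\mathcal C(K)$.

Given $x\in A_{k,r}$, choose a $k$-packing $(p_i)$ such that $x$ belongs to
$$H=\Big\{y:\sum_i\big(y[p_i]-\eta_k\big)>r-\eta_k\Big\}.$$
This is a pointwise half-space, possibly the whole space. Let $M$ be an initial set containing the countable supports of the $p_i$. Let $W_k^M$ be the countable set of chains in $W_k$ all of whose terms belong to $M$.

Consider any $y\in H\cap A_{k,r}$. If a pair $p$ is $k$-supported by a countable set disjoint from $M$, then $p$ or its reverse can be added to the packing. Since $\Phi_k(y)\le r$, such a pair satisfies
$$|y[p]|<2\eta_k.\tag{5}$$
We claim that
$$|y(s)-y(t)|\le\varepsilon\quad\text{whenever }s,t\in K_k\text{ agree on }W_k^M.\tag{6}$$

The continuous function $y$ depends on countably many coordinates $\xi\in\Xi$. Let $M'$ be an initial set containing all the terms of these chains. Put $g=\frac12(t-s)\in B_k$ and
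$$u_i=s+2^{-k-1}i\,g\in K_k\qquad(0\le i\le2^{k+2}),$$
so that the $u_i$ run from $s$ to $t$. For $i<2^{k+2}$ define
$$v_i(\xi)=u_i(\xi)+2^{-k-1}g(\gamma_1,\dots,\gamma_k)\,h_{M'}(\gamma_{k+1}).$$
By (3), $v_i\in K_{k+1}$. It agrees with $u_{i+1}$ at the coordinates on which $y$ depends, so $y(v_i)=y(u_{i+1})$.

If $\gamma_{k+1}(0)\notin M'$, then $h_{M'}(\gamma_{k+1})=0$. If $\gamma_{k+1}(0)\in M$, then $g(\gamma_1,\dots,\gamma_k)=0$ by (2). Hence $(u_i,v_i)$ is $k$-supported by $M'\setminus M$. Now (5) gives $|y(u_i)-y(u_{i+1})|<2\eta_k$, and summing over $i$ proves (6).

We finish with the Ascoli argument used in [9]. By (6) and compactness, there are a finite set $R\subset W_k^M$ and $m\in\mathbb N$ such that $|y(s)-y(t)|<2\varepsilon$ whenever $s,t\in K_k$ differ by at most $1/m$ on $R$. For each of the countably many possible $(R,m)$, fix a finite set $T\subset K_k$ which approximates every member of $K_k$ to within $1/m$ on $R$.

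Classify the functions $y\in H\cap A_{k,r}$ by a choice of $(R,m)$ and by the integer parts of $y(t)/\varepsilon$, $t\in T$. There are countably many classes. Two functions in one class differ by at most $5\varepsilon$ on $K_k$, and so, by (4), by at most $7\varepsilon$ on $K$. ∎

## 5. Failure of Kadec renormability

We keep the space $K$ of Section 4. For $\xi\in\Xi$, let $x_\xi\in\mathcal C(K)$ be the evaluation $x_\xi(s)=s(\xi)$. We shall prove a zero–one law for the traces of weakly Borel sets on these functions.

Give $\mathcal O=HC^\omega$ the product of the discrete topologies, which is completely metrizable. For a non-empty finite sequence $\sigma$, let $[\sigma]$ be the set of its extensions in $\mathcal O$. Call $A\subset\mathcal O$ **null** if there is $a\in HC$ such that $A\cap[(b)]$ is meagre for every $b\succ a$.

The null sets form a $\sigma$-ideal, because countable sets have upper bounds. By Baire's theorem, $\mathcal O$ is not null. For each $a$, the set $\{\gamma:a\not\prec\gamma(0)\}$ is null. If $A$ is not null, then
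$$\text{for every $a\in HC$ there is $\sigma$ with $a\prec\sigma(0)$ such that $A$ is dense in $[\sigma]$.}\tag{7}$$

Define null subsets of $\mathcal O^k$ by iterating over the coordinates. In the one-point space $\mathcal O^0$ only the empty set is null. A set $B\subset\mathcal O^{k+1}$ is null if its section $\{w:(\gamma,w)\in B\}$ is null for all $\gamma$ outside a null set. These are again proper $\sigma$-ideals.

Finally, call $T\subset\Xi$ **small** if there are null sets $Z_n\subset\mathcal O^{k_n}$ $(n\in\mathbb N)$ such that every $\xi\in T$ has $\xi|k_n\in Z_n$ for some $n$. The small sets form a $\sigma$-ideal too.

**Lemma 5.** *If $D\subset\mathcal O$ is not null, then $\{\xi\in\Xi:\gamma_1\in D\}$ is not small.*

*Proof.* Let null sets $Z_n\subset\mathcal O^{k_n}$ be given. Choose $\gamma_1\in D$, and then $\gamma_2,\gamma_3,\dots$, so that they form a chain and the section of $Z_n$ at $(\gamma_1,\dots,\gamma_l)$ is null whenever $l\le k_n$. At each step these requirements exclude only a null set. The resulting chain satisfies $\xi|k_n\notin Z_n$ for every $n$. ∎

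**Lemma 6.** *If $G,B\subset W_k$ are not null, there is a $k$-fan $(w;w^1,w^2,\dots)$ with $w\in G$ and all $w^j\in B$.*

*Proof.* We choose the terms one level at a time. We maintain the condition that the section of $G$ at the part of $w$ already chosen is not null, and likewise the section of $B$ at the part of each $w^j$ already chosen. At the next level, the choices which preserve this condition form non-null sets $G'\subset\mathcal O$ and $B'_j\subset\mathcal O$ $(j\in\mathbb N)$.

Using (7), choose $\sigma_1,\sigma_2,\dots$ so that $B'_j$ is dense in $[\sigma_j]$, and $\sigma_j(0)$ lies above all entries of $\sigma_1,\dots,\sigma_{j-1}$. Next choose $\gamma\in G'$ with $\gamma(0)$ above all entries of all the $\sigma_j$. By density we can then choose, successively, $\delta_j\in B'_j$ which begins with $\sigma_j$ and has $(\gamma,\{\delta_1,\dots,\delta_{j-1}\})$ as its next entry.

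Then $(\gamma;\delta_1,\delta_2,\dots)$ is a fan, and we use it as the next level. After $k$ levels the sections are non-empty subsets of $\mathcal O^0$. This means that $w\in G$ and $w^j\in B$. ∎

For $U\subset\mathcal C(K)$, write $T(U)=\{\xi\in\Xi:x_\xi\in U\}$.

**Proposition 6.** *If $U$ is a Borel set for the weak topology of $\mathcal C(K)$, then $T(U)$ or $\Xi\setminus T(U)$ is small.*

*Proof.* The sets with this property form a $\sigma$-algebra, so we may assume that $U$ is weakly open. Let $T_k$ be the set of $\xi$ for which there are finitely many measures $\mu_1,\dots,\mu_n$ on $K$, of norm at most $1$, with
$$\{y:|\mu_i(y-x_\xi)|<2^{2-k}\text{ for }i\le n\}\subset U .$$
Then $T(U)=\bigcup_kT_k$.

Suppose that neither $T(U)$ nor its complement is small. Some $T_k$ is then not small, so neither of the sets
$$G=\{\xi|k:\xi\in T_k\},\qquad B=\{\xi|k:\xi\in\Xi\setminus T(U)\}$$
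is null. By Lemma 6, there are $\xi\in T_k$ and $\xi^j\in\Xi\setminus T(U)$ whose first $k$ terms form a $k$-fan.

Every $s\in K$ is uniformly within $2^{-k}$ of some $g\in B_k$, and $g(\xi^j)\to g(\xi)$ by the definition of $B_k$. Hence
$$\limsup_j|x_{\xi^j}(s)-x_\xi(s)|\le2^{1-k}\qquad(s\in K).$$
These functions are uniformly bounded. Fatou's lemma therefore gives $\limsup_j|\mu(x_{\xi^j}-x_\xi)|\le2^{1-k}$ for every measure $\mu$ of norm at most $1$. As $\xi\in T_k$, it follows that $x_{\xi^j}\in U$ for large $j$, a contradiction. ∎

*Proof of Theorem 2.* The assertion about slices is Proposition 5. Let $D=\{\gamma\in\mathcal O:\gamma(1)=0\}$. Both $D$ and its complement contain a non-empty open subset of every $[(b)]$, so neither is null. Let $Z$ be the norm closure of $\{x_\xi:\gamma_1\in D\}$.

For every initial set $M$, the function $\xi\mapsto\frac12h_M(\gamma_1)$ belongs to $K$. By Lemma 4(b), therefore, $\|x_\xi-x_{\xi'}\|_\infty\ge\frac12$ whenever $\xi$ and $\xi'$ have different first terms. Consequently
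$$T(Z)=\{\xi\in\Xi:\gamma_1\in D\}.$$
By Lemma 5, neither this set nor its complement is small. Proposition 6 shows that $Z$ is not weakly Borel. By Edgar's theorem, $\mathcal C(K)$ has no equivalent Kadec norm, and hence no equivalent LUR norm. ∎

## References

1. A. Bouziad, *Notes sur la propriété de Namioka*, Trans. Amer. Math. Soc. 344 (1994).
2. R. Deville and G. Godefroy, *Some applications of projective resolutions of identity*, Proc. London Math. Soc. 67 (1993).
3. R. Deville, G. Godefroy and V. Zizler, *Smoothness and Renormings in Banach Spaces*, Longman, 1993.
4. G. A. Edgar, *Measurability in a Banach space*, Indiana Univ. Math. J. 26 (1977).
5. F. García, L. Oncina, J. Orihuela and S. Troyanski, *Kuratowski's index of non-compactness and renorming in Banach spaces*, J. Convex Anal. 11 (2004).
6. G. Gruenhage, *Covering properties on $X^2\setminus\Delta$, $W$-sets, and compact subsets of $\Sigma$-products*, Topology Appl. 17 (1984).
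7. R. Haydon, *Baire trees, bad norms and the Namioka property*, Mathematika 42 (1995).
8. R. Haydon, *Locally uniformly convex norms in Banach spaces and their duals*, J. Funct. Anal. 254 (2008).
9. R. Haydon, A. Moltó and J. Orihuela, *Spaces of functions with countably many discontinuities*, Israel J. Math. 158 (2007); arXiv:math/0612307.
10. I. Kortezov, *The function space over the Helly compact is sigma-fragmentable*, Topology Appl. 106 (2000).
11. J. F. Martínez, A. Moltó, J. Orihuela and S. Troyanski, *On locally uniformly rotund renormings in $C(K)$ spaces*, Canad. J. Math. 62 (2010).
12. B. Maurey and H. P. Rosenthal, *Normalized weakly null sequence with no unconditional subsequence*, Studia Math. 61 (1977).
13. A. Moltó, J. Orihuela and S. Troyanski, *Locally uniformly rotund renorming and fragmentability*, Proc. London Math. Soc. 75 (1997).
14. A. Moltó, J. Orihuela, S. Troyanski and M. Valdivia, *A Nonlinear Transfer Technique for Renorming*, Lecture Notes in Math. 1951, Springer, 2009.
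15. V. Montesinos and J. Orihuela, *Separable slicing and locally uniformly rotund renormings*, announced for Pure Appl. Funct. Anal. (2025).
16. J. Orihuela, *Separable faces and convex renormings of non-separable Banach spaces*, lecture abstract, Adam Mickiewicz University, Poznań, 29 October 2024.
17. M. Raja, *On locally uniformly rotund norms*, Mathematika 46 (1999).
18. M. Talagrand, *Renormages de quelques $C(K)$*, Israel J. Math. 54 (1986).
19. S. Todorčević, *Representing trees as relatively compact subsets of the first Baire class*, Bull. Cl. Sci. Math. Nat. Sci. Math. 30 (2005), 29–45.
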